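\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Sharp Hajnal--Szemer\'edi theorems for randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far a random perfect matching lowers the degree condition in the Hajnal--Szemer\'edi theorem. For every $r\ge3$ and $\eps>0$, the union of an $n$-vertex graph of minimum degree at least $(\sqrt{1-2/r}+\eps)n$ and a uniformly random perfect matching asymptotically almost surely contains a $K_r$-factor, and the constant $\sqrt{1-2/r}$ is best possible. We also find the optimal constant for perturbation by a random $d$-regular graph whenever $r\ge 2d$; for a random $2$-factor it is $1-1/(r-1)$. For perturbation by $G(n,p)$ we obtain the sharp threshold, with an explicit constant, for minimum degree $\alpha n$ with $1-\frac{4}{3r}<\alpha<1-\frac1r$. Here only the order of magnitude was known, by a theorem of Han, Morris and Treglown.
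\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $r\ge3$ be an integer. A \emph{$K_r$-tiling} in a graph $G$ is a family of vertex-disjoint cliques of order $r$, and it is a \emph{$K_r$-factor} if it spans $G$. Whenever we speak of $K_r$-factors in $n$-vertex graphs, we assume that $r$ divides $n$. We write $\delta(G)$ for the minimum degree of $G$ and $\nu(G)$ for the size of a largest matching. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. This paper is about the exact trade-off between minimum degree and random edges in forcing a $K_r$-factor.

\subsection{Dense graphs}
Hajnal and Szemer\'edi~\cite{HS} proved that $\delta(G)\ge(1-1/r)n$ forces a $K_r$-factor, the case $r=3$ being due to Corr\'adi and Hajnal~\cite{CH}. A short proof was found by Kierstead and Kostochka~\cite{KK}. The bound cannot be lowered, since a graph of smaller minimum degree may have an independent set of more than $n/r$ vertices.

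\subsection{Random graphs}
Johansson, Kahn and Vu~\cite{JKV} showed that the threshold for a $K_r$-factor in the binomial random graph $G(n,p)$ is $n^{-2/r}(\log n)^{1/\binom r2}$. Our random graphs are far sparser. They include $G(n,c/n)$ and the uniformly random $d$-regular graph $G_{n,d}$ (with $dn$ even), where $c$ and $d$ are fixed. These contain hardly any triangles, but they do contain large matchings. The matching number of $G(n,c/n)$ was determined asymptotically by Karp and Sipser~\cite{KS}.

\subsection{Randomly perturbed graphs}
Bohman, Frieze and Martin~\cite{BFM} initiated the study of the union of a dense graph and a sparse random graph. For $K_r$-factors in $G\cup G(n,p)$ with $\delta(G)\ge\alpha n$, the order of magnitude of the threshold is now known for every fixed $\alpha$. This is the combined work of Balogh, Treglown and Wagner~\cite{BTW}, Han, Morris and Treglown~\cite{HMT}, B\"ottcher, Parczyk, Sgueglia and Skokan~\cite{BPSS}, Antoniuk, Kam\v cev and Reiher~\cite{AKR}, and the last three authors with Tukara~\cite{AKRT}. The following result describes when linearly many random edges are enough.

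\begin{theorem}[Han, Morris and Treglown~\cite{HMT}]\label{thm:HMT}
For $r\ge3$ and $1-2/r<\alpha<1-1/r$ there is $C>0$ such that, if $\delta(G)\ge\alpha n$, then a.a.s.\ $G\cup G(n,C/n)$ contains a $K_r$-factor.
\end{theorem}

The constant $C$ is large and unspecified, and this leaves two questions open. The first is what a prescribed, very sparse perturbation achieves. Espuny D\'iaz and Gir\~ao~\cite{EG} introduced perturbation by $G_{n,d}$ and showed that a random perfect matching lowers the degree threshold for Hamiltonicity from $n/2$ to $(\sqrt2-1+o(1))n$. Mao, Yuan and Zhou~\cite{MYZ} extended this to perturbation by a random clique-factor. The second question is the best value of $C$. Sharp thresholds of this kind were obtained by Espuny D\'iaz and Razafindravola~\cite{ER} for Hamilton cycles and perfect matchings when $\delta(G)=n/2-o(n)$, and by Ma and Yan~\cite{MY} for Hamilton cycles when $\delta(G)=o(n)$. To our knowledge, neither question has been answered for $K_r$-factors with $r\ge3$, for any fixed $d$ or any $\alpha$ in the range of Theorem~\ref{thm:HMT}.

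We answer the first question for $d=1$ and all $r$, and for every other $d$ and all $r\ge2d$. Put
\begin{equation}\label{eq:alpha}
y_{d,r}:=\frac{2}{r+\sqrt{r^2+2(d-2)r}}\qquad\text{and}\qquad \alpha_{d,r}:=1-\frac{y_{d,r}}{(1-y_{d,r})^{d-1}} .
\end{equation}
In particular,
\[
\alpha_{1,r}=\sqrt{1-\frac2r}\qquad\text{and}\qquad \alpha_{2,r}=1-\frac1{r-1}.
\]

\begin{theorem}\label{thm:regular}
Let $d\ge1$, $r\ge\max\{3,2d\}$ and $\eps>0$.
\begin{itemize}
\item[$(i)$] If $\delta(G)\ge(\alpha_{d,r}+\eps)n$, then a.a.s.\ $G\cup G_{n,d}$ contains a $K_r$-factor.
\item[$(ii)$] There is $G$ with $\delta(G)\ge(\alpha_{d,r}-\eps)n$ such that a.a.s.\ $G\cup G_{n,d}$ has no $K_r$-factor.
\end{itemize}
\end{theorem}

For instance, a random perfect matching lowers the constant in the Corr\'adi--Hajnal theorem from $2/3$ to $1/\sqrt3$. We answer the second question in the upper third of the interval in Theorem~\ref{thm:HMT}.

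\begin{theorem}\label{thm:binomial}
Let $r\ge3$ and $1-\frac4{3r}<\alpha<1-\frac1r$. Let $\gamma$ be the unique positive solution of $e^{\gamma}=r(1-\alpha)(1+\gamma/2)$, and put $c^*:=r\gamma(1+\gamma/2)$.
\begin{itemize}
\item[$(i)$] If $c>c^*$ and $\delta(G)\ge\alpha n$, then a.a.s.\ $G\cup G(n,c/n)$ contains a $K_r$-factor.
\item[$(ii)$] If $c<c^*$, then there is $G$ with $\delta(G)\ge\alpha n$ such that a.a.s.\ $G\cup G(n,c/n)$ has no $K_r$-factor.
\end{itemize}
\end{theorem}

Setting $r=2$ in this formula gives the constant conjectured for perfect matchings in~\cite{ER}. Both theorems follow from one result about a general class of perturbations. For a graph $R$, let $R_\beta$ be the random spanning subgraph that keeps each edge independently with probability $\beta$.

\begin{definition}\label{def:treelike}
A sequence of random graphs $R=R(n)$ on $[n]$ is a \emph{tree-like perturbation} if
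\begin{itemize}
\item[(P1)] the distribution of $R$ is invariant under all permutations of $[n]$, and
\item[(P2)] for every $\eta>0$ there is $\Delta$ such that, for every $g$, a.a.s.\ one can delete at most $\eta n$ edges from $R$ to obtain a graph of maximum degree at most $\Delta$ and girth greater than $g$.
\end{itemize}
It has \emph{matching density $\mu$ at $\beta$} if $\nu(R_\beta)/n\to\mu$ in probability.
\end{definition}

It is well known that $G(n,c/n)$ and $G_{n,d}$ satisfy (P1) and (P2); see~\cite{JLR}.

\begin{theorem}[Main result]\label{thm:main}
Let $r\ge3$ and $1/r<\beta<1$, and let $R$ be a tree-like perturbation with matching density $\mu$ at $\beta$.
\begin{itemize}
\item[$(i)$] Suppose that $\beta(1-\mu)\le1/r$ and $\beta\le\frac4{3r}$. If $\eps>0$ and $\delta(G)\ge(1-\beta+\eps)n$, then a.a.s.\ $G\cup R$ contains a $K_r$-factor.
\item[$(ii)$] Suppose that $\beta(1-\mu)>1/r$. Then there is $G$ with $\delta(G)\ge(1-\beta)n$ such that a.a.s.\ $G\cup R$ has no $K_r$-factor.
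\end{itemize}
\end{theorem}

The obstruction in $(ii)$ is an independent set $B$ of size $\beta n$ in $G$. A largest matching of $R[B]$ has about $\beta\mu n$ edges, so about $\beta(1-\mu)n$ cliques are needed to cover $B$. Part $(i)$ says that for $\beta\le\frac4{3r}$ no other host graph is asymptotically worse.

We briefly explain the difficulty. If the number of random edges is a large multiple of $n$, then every cluster of a regular partition of $G$ spans an almost perfect random matching, and each of its edges behaves like a single vertex. For a fixed perturbation, very few random edges lie inside clusters. The ends of a typical random edge have different neighbourhoods in $G$, and together they may exclude twice as many vertices as one vertex does. Some random edges are therefore useless, and yet in the extremal example no positive proportion of the maximum matching in $B$ can be wasted. We deal with this by an exchange argument that identifies edges which any optimal tiling has to use.

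\medskip
\textbf{Organization:}
Section~\ref{s2} outlines the proof and fixes notation. Section~\ref{s3} contains the tools on regularity and on matchings in sparse graphs. In Section~\ref{s4} we solve a fractional version of the problem, and in Section~\ref{s5} we construct an absorbing set. The theorems are proved in Section~\ref{s6}.

\section{Overview and Notation}\label{s2}

\subsection{Proof ideas}
We take a regular partition of $G$ and say that two clusters \emph{conflict} if they do not form a dense regular pair. Random edges are needed only between conflicting clusters. The first step is to choose one matching in $R$ that supplies every conflicting pair of clusters at the same rate as in the extremal example (Lemma~\ref{lem:supply}). We obtain it by running a local matching algorithm on an auxiliary graph whose local structure carries no information about the clusters.

The second step is a fractional Hajnal--Szemer\'edi theorem in which a tile may contain conflicting pairs, subject to this limited supply (Lemma~\ref{lem:frac}). Suppose that an optimal fractional tiling does not exhaust a cluster $v$. Then many tiles contain exactly one cluster $i$ in conflict with $v$, and for each such $i$ the supply between $i$ and $v$ must be used up. Double counting shows that this is impossible.

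Finally, we turn the fractional tiling into an almost spanning $K_r$-tiling, and complete it by the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

\subsection{Notation}
Throughout, $G$ has vertex set $[n]:=\{1,\dots,n\}$ and $\pi$ is a uniformly random permutation of $[n]$. For a graph $T$ on $[n]$, its image under $\pi$ is $\pi(T)$. The \emph{$L$-ball} of an edge $e$ is the subgraph induced by the vertices within distance $L$ of an end of $e$, rooted at $e$.

A \emph{conflict graph} is a graph $H$ on $[m]$ with a loop at every vertex. Its vertices are called \emph{types}, and adjacent types \emph{conflict}. Thus $i\in N_H(i)$ for all $i$. Given weights $w_1,\dots,w_m$, we put $w(S):=\sum_{i\in S}w_i$. The notation $a\ll b$ means that $a$ is positive and sufficiently small in terms of $b$. All constants are fixed before $n$ tends to infinity.

\section{Preliminaries}\label{s3}

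\subsection{Regularity}
Let $d(U,W)$ denote the edge density between disjoint sets $U$ and $W$. The pair $(U,W)$ is \emph{$\vartheta$-regular} if $|d(U',W')-d(U,W)|\le\vartheta$ for all $U'\subseteq U$ and $W'\subseteq W$ with $|U'|\ge\vartheta|U|$ and $|W'|\ge\vartheta|W|$. We use three standard facts. The first is the degree form of the regularity lemma, with the exceptional vertices shared evenly among the clusters, and the second is the counting lemma; see~\cite{KoSi}. The third is the $4$-cycle criterion for quasirandomness; see~\cite{Gowers}.
\begin{itemize}
\item[(R1)] For $\vartheta\ll\rho$ there is $m_0$ such that the following holds. Every large graph $G$ with $\delta(G)\ge\alpha n$ has a vertex partition $V_1,\dots,V_m$, with $m\le m_0$ and part sizes differing by at most one, in which each $V_i$ forms a $\vartheta$-regular pair of density at least $\rho$ with at least $(\alpha-2\rho)m$ other parts.
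\item[(R2)] Let $F$ be a graph, and let $W_u$, $u\in V(F)$, be vertex sets such that $(W_u,W_{u'})$ is $\vartheta$-regular whenever $uu'\in E(F)$. Choose vertices $x_u$ independently, each uniformly from a subset of $W_u$ of size at least $c|W_u|$. Then the probability that $x_ux_{u'}$ is an edge for all $uu'\in E(F)$ is within $e(F)\vartheta/c^2$ of $\prod_{uu'\in E(F)}d(W_u,W_{u'})$.
\item[(R3)] Let $\vartheta\ll\vartheta'$. Suppose that $d(U,W)$ is within $\vartheta$ of some number $q$, and that for independent uniform $u_1,u_2\in U$ and $w_1,w_2\in W$ the probability that all four pairs $u_iw_j$ are edges is within $\vartheta$ of $q^4$. Then $(U,W)$ is $\vartheta'$-regular.
\end{itemize}

\subsection{Evenly distributed matchings}
Almost maximum matchings in graphs of bounded degree can be found locally. This is due to Nguyen and Onak~\cite{NO}; see also Elek and Lippner~\cite{EL}. We include a proof of the version we need.

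\begin{lemma}\label{lem:local}
For all $\Delta$ and $\eta>0$ there are $L$ and a rule that, using independent identically distributed labels on the paths of a graph $\Gamma$ of maximum degree at most $\Delta$, produces a matching $M(\Gamma)$ such that
\begin{itemize}
\item[$(i)$] $\E|M(\Gamma)|\ge\nu(\Gamma)-\eta|V(\Gamma)|$, and
\item[$(ii)$] whether $e\in M(\Gamma)$ depends only on the isomorphism type of the labelled $L$-ball of $e$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N:=|V(\Gamma)|$, and call a path \emph{short} if it has at most $4/\eta$ vertices. A short path meets at most $K=K(\Delta,\eta)$ short paths, itself included. Start with the empty matching and perform $t:=\lceil2K/\eta^2\rceil$ rounds. In each round, give every short path a fresh uniform label from $[0,1]$, and select it if its label is the smallest among the short paths that meet it. The selected paths are disjoint. Augment along all of them that are augmenting paths. Then $(ii)$ holds for some $L=L(\Delta,\eta)$.

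Let $p_s$ be the probability that the matching has at most $\nu(\Gamma)-\eta N/2$ edges after $s$ rounds. In that event, its symmetric difference with a maximum matching contains $\eta N/2$ disjoint augmenting paths, and at least $\eta N/4$ of these are short. Hence round $s+1$ gains at least $p_s\eta N/(4K)$ edges in expectation. The total gain is at most $N/2$ and $p_s$ is non-increasing, so $p_t\le2K/(\eta t)\le\eta$. Therefore $\E|M(\Gamma)|\ge\nu(\Gamma)-\eta N/2-p_tN/2$, which gives $(i)$.
\end{proof}

The next lemma provides the supply of random edges described in Section~\ref{s2}.

\begin{lemma}\label{lem:supply}
For all $\Delta$ and $\eta>0$ there is $g$ such that the following holds. Fix $0<\beta<1$ and a conflict graph $H$ on $[m]$ with $|N_H(i)|\le\beta m$ for all $i$. Let $T$ be an $n$-vertex graph of maximum degree at most $\Delta$ and girth greater than $g$, with its edges oriented arbitrarily. Give the vertices $x$ of $T$ independent uniform types $\tau(x)\in[m]$. Then a.a.s.\ $T$ has a matching that contains, for every ordered pair $(i,j)$ of conflicting types, at least
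\[
\frac{\E\nu(T_\beta)-2\eta n}{\beta m^2}
\]
edges directed from type $i$ to type $j$.
\end{lemma}

\begin{proof}
Take $L$ from Lemma~\ref{lem:local} and let $g:=2L+4$, so that all $(L+1)$-balls of $T$ are trees. For $e\in E(T)$ put $q_e:=\Prob[e\in M(T_\beta)\mid e\in T_\beta]$. Then
\begin{equation}\label{eq:q}
\beta\sum_{e\in E(T)}q_e=\E|M(T_\beta)|\ge\E\nu(T_\beta)-\eta n .
\end{equation}

Let $T'$ be the spanning subgraph of $T$ formed by the edges whose ends have conflicting types, and let $\beta_x:=|N_H(\tau(x))|/m\le\beta$. We enlarge $T'$ to a graph $\Gamma$ as follows. For each ordered pair $(x,y)$ with $xy\in E(T)\setminus E(T')$, independently with probability $(\beta-\beta_x)/(1-\beta_x)$, take a new copy of the tree spanned by the vertices within distance $L$ of $y$ in $T-x$. Keep each edge of this copy independently with probability $\beta$, and join the copy of $y$ to $x$. The graph $\Gamma$ has maximum degree at most $\Delta$. We claim that $M(\Gamma)\cap E(T')$ is the required matching.

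Fix $e\in E(T)$ and condition on its tail and head having conflicting types $i$ and $j$. Explore the $L$-ball of $e$ in $\Gamma$ outwards from $e$, identifying copied vertices with their originals. Suppose that we have reached an original vertex $x$. Each edge $xy$ of $T$ leading away from $e$ ends in a vertex whose type has not been revealed. So, whatever has been revealed so far, $x$ is joined to $y$ or to a copy of $y$ with probability
\[
\beta_x+(1-\beta_x)\cdot\frac{\beta-\beta_x}{1-\beta_x}=\beta .
\]
At a copied vertex, each edge leading away from $e$ is also present independently with probability $\beta$. Hence the $L$-ball of $e$ in $\Gamma$ is distributed as the $L$-ball of $e$ in $T_\beta$ given $e\in T_\beta$. By Lemma~\ref{lem:local}$(ii)$, the conditional probability that $e\in M(\Gamma)$ is $q_e$.

The expected number of edges of $M(\Gamma)\cap E(T')$ from type $i$ to type $j$ is therefore $m^{-2}\sum_eq_e$. Edges at distance more than $2L+2$ in $T$ contribute independently, so the variance is $O(n)$. The lemma follows from~\eqref{eq:q} and Chebyshev's inequality.
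\end{proof}

\subsection{Matching densities}
For the binomial model we quote a special case of the Karp--Sipser formula.

\begin{lemma}[Karp and Sipser~\cite{KS}; see also~\cite{AFP}]\label{lem:KS}
If $0<a\le1$ and $a=\gamma e^\gamma$, then $\nu(G(n,a/n))/n$ converges in probability to $1-e^{-\gamma}(1+\gamma/2)$.
\end{lemma}

The analogue for regular graphs comes from the usual recursion on trees.

\begin{lemma}\label{lem:regdensity}
Let $d\ge1$ and $0<y<1$, and suppose that $\beta:=y/(1-y)^{d-1}$ is less than $1/d$. Then $G_{n,d}$ has a matching density $\mu$ at $\beta$, which satisfies
\[
\beta(1-\mu)=y+\frac{d-2}2\,y^2\qquad\text{and}\qquad 0<\mu\le \frac{dy}2 .
\]
\end{lemma}

\begin{proof}
It is enough to consider a fixed sequence of $d$-regular graphs $R$ with $o(n)$ cycles of each fixed length. Call a vertex \emph{avoidable} if some maximum matching misses it. The root of a finite tree is avoidable if and only if no child is avoidable in its own subtree. For $0<b\le\beta$, the Galton--Watson tree with offspring distribution $\mathrm{Bin}(d-1,b)$ is almost surely finite, so the probability $z$ that its root is avoidable satisfies $z=(1-bz)^{d-1}$. Putting $s:=bz$, we have
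\[
z=(1-s)^{d-1},\qquad b=\frac{s}{(1-s)^{d-1}},\qquad \frac{db}{ds}=\frac{1+(d-2)s}{(1-s)^{d}}>0 .
\]

An edge added between two different components increases the matching number exactly when both of its ends are avoidable. For a uniformly random $e\in E(R)$, the components of its ends in $R_b-e$ are a.a.s.\ different and converge in distribution to two independent copies of the above tree. Thus
\[
\frac{d}{db}\E\nu(R_b)=\sum_{e\in E(R)}\Prob\big[\nu(R_b+e)>\nu(R_b-e)\big]=\Big(\frac d2z^2+o(1)\Big)n .
\]
By bounded convergence, $\E\nu(R_\beta)/n$ tends to
\[
\mu:=\frac d2\int_0^y(1-s)^{d-2}\big(1+(d-2)s\big)\,ds=1-(1-y)^{d-1}\Big(1+\frac{d-2}2\,y\Big).
\]
The integrand lies in $(0,1]$, so $\mu$ has both stated properties. One edge affects the matching number by at most one, so Azuma's inequality gives convergence in probability.
\end{proof}

\section{The fractional tiling lemma}\label{s4}

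Let $H$ be a conflict graph on $[m]$, let $w_1,\dots,w_m$ be positive weights with sum $1$, and let $\lambda>0$.

\begin{definition}\label{def:pattern}
A \emph{block} is a \emph{singleton} $(i)$ with $i\in[m]$, or an ordered \emph{pair} $(i,j)$ of conflicting types, possibly with $i=j$. A singleton has one \emph{entry} and a pair has two. A \emph{pattern} is a set $C$ of blocks, with at most $r$ entries in total, in which entries of different blocks do not conflict. We write $|C|$ for the number of entries and $n_i(C)$ for the number of entries equal to $i$. The pattern is \emph{full} if $|C|=r$.

A \emph{packing} is a non-negative function $f$ on the patterns, including the empty pattern, such that
\begin{equation}\label{eq:packing}
\sum_Cf(C)=\frac1r,\qquad \sum_Cn_i(C)f(C)\le w_i,\qquad \sum_{C\ni(i,j)}f(C)\le\frac\lambda2w_iw_j
\end{equation}
for all types $i$ and all pairs $(i,j)$. Its \emph{size} is $\sum_C|C|f(C)$.
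\end{definition}

A full pattern describes a copy of $K_r$ in which each pair is a random edge and all other edges come from $G$. A packing has size at most $1$, and a packing of size $1$ is supported on full patterns.

\begin{lemma}\label{lem:frac}
Suppose that $w(N_H(i))\le\beta$ for all $i$, and that
\[
\lambda\beta\le\frac12\qquad\text{and}\qquad\beta-\frac{\lambda\beta^2}2\le\frac1r .
\]
Then there is a packing of size $1$.
\end{lemma}

The proof counts patterns in which a given type conflicts with only one entry. This device is borrowed from the \emph{solo neighbours} in the proof of the Hajnal--Szemer\'edi theorem by Kierstead and Kostochka~\cite{KK}.

\begin{proof}
The packings form a non-empty compact convex set. Call those of maximum size \emph{optimal}, and suppose that this size is less than $1$.

A type or a pair is \emph{slack} in a packing $f$ if its inequality in~\eqref{eq:packing} is strict, and a pattern $C$ is \emph{used} if $f(C)>0$. To \emph{replace} a used pattern $C$ by a pattern $C'$ is to move a sufficiently small positive weight from $C$ to $C'$. The result is a packing provided that all types $i$ with $n_i(C')>n_i(C)$ and all pairs in $C'\setminus C$ are slack. When we delete an entry of a pair, the other entry becomes a singleton. Call a type or a pair \emph{loose} if it is slack in some optimal packing.

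\begin{claim}\label{cl:loose}
Every full pattern contains a type or a pair that is not loose.
\end{claim}

\begin{proof}[Proof of the claim]
By averaging, there is an optimal packing in which all loose types and pairs are slack. Its size is less than $1$, so it uses a pattern that is not full. Replacing this pattern by a counterexample to the claim would increase the size.
\end{proof}

Call an optimal packing \emph{extremal} if, among optimal packings, it minimises $\sum_{(i,j)}\sum_{C\ni(i,j)}f(C)$. Let $D$ be the set of types that are slack in some extremal packing. Since the optimal size is less than $\sum_iw_i$, the set $D$ is non-empty. The extremal packings form a convex set, so we may fix an extremal packing $f$ in which all types of $D$ are slack.

\begin{claim}\label{cl:solo}
Let $v\in D$ and let $C$ be used by $f$. Then some entry of $C$ conflicts with $v$. If exactly one entry does, and its type is $i$, then this entry is a singleton, $i\in D$, and neither $(i,v)$ nor $(v,i)$ is slack in $f$.
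\end{claim}

\begin{proof}[Proof of the claim]
Suppose first that exactly one entry conflicts with $v$. Replace $C$ by the pattern obtained by deleting that entry and adding $(v)$. The new packing is optimal. If the entry belonged to a pair, then the use of pairs has decreased, contrary to the choice of $f$. So the entry is a singleton $(i)$ and the new packing is extremal. Either $i=v$ or $i$ has become slack, and in both cases $i\in D$.

Two possibilities remain to be excluded. If no entry conflicts with $v$, let $C^+:=C\cup\{(v)\}$. If only the singleton $(i)$ conflicts with $v$ and one of $(i,v)$, $(v,i)$ is slack, let $C^+$ be obtained from $C$ by enlarging $(i)$ to that pair. In both cases, entries of different blocks of $C^+$ do not conflict. If $C$ is not full, then $C^+$ is a pattern, and replacing $C$ by $C^+$ increases the size. So $C$ is full.

Now take any entry of $C$, delete it from $C^+$, and replace $C$ by the resulting full pattern. This gives an optimal packing in which the type of the deleted entry is slack. If the entry belonged to a pair of $C$, then that pair is slack too. Hence all types and pairs of $C$ are loose, contradicting Claim~\ref{cl:loose}.
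\end{proof}

For $v\in D$, let $s(v)$ be the total weight under $f$ of the patterns in which exactly one entry conflicts with $v$. By Claim~\ref{cl:solo}, every other used pattern has at least two such entries. As $v$ is slack and lies in $N_H(v)$, we get
\begin{equation}\label{eq:solo}
\frac2r-s(v)\le\sum_{i\in N_H(v)}\sum_Cn_i(C)f(C)<w(N_H(v))\le\beta .
\end{equation}

Let $J$ be the graph on $D$, with loops allowed, in which $i$ and $j$ are adjacent if they conflict and neither $(i,j)$ nor $(j,i)$ is slack in $f$. For $i\in D$ put
\[
d_i:=w(N_J(i))\le\beta\qquad\text{and}\qquad a_i:=\sum_{C\ni(i)}f(C).
\]
For each $j\in N_J(i)$, the pairs $(i,j)$ and $(j,i)$ contribute exactly $\lambda w_iw_j$ to $\sum_Cn_i(C)f(C)$. This is also true for $j=i$, since $(i,i)$ has two entries equal to $i$. Hence $a_i\le w_i(1-\lambda d_i)$. Moreover, Claim~\ref{cl:solo} gives $s(v)\le\sum_{i\in N_J(v)}a_i$. Therefore
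\begin{equation}\label{eq:double}
\sum_{v\in D}w_vs(v)\le\sum_{i\in D}a_id_i\le\sum_{i\in D}w_id_i(1-\lambda d_i)\le w(D)\,\beta(1-\lambda\beta).
\end{equation}
The last step uses that $z(1-\lambda z)$ is increasing on $[0,\beta]$, because $\lambda\beta\le1/2$. From~\eqref{eq:solo} and~\eqref{eq:double} we obtain $2/r-\beta<\beta-\lambda\beta^2$. This says that $\beta-\lambda\beta^2/2>1/r$, a contradiction.
\end{proof}

\section{The absorbing lemma}\label{s5}

Our absorber is the usual one for factors; see Lo and Markstr\"om~\cite{LM}. As in earlier work on perturbed factors~\cite{HMT,CHMS}, we divide its edges into a partite part, which is found in $G$, and a remainder, which comes from the perturbation. Here the remainder is a matching.

\begin{lemma}[Absorbing Lemma]\label{lem:abs}
Let $r\ge3$, $\beta\le\frac4{3r}$ and $\eta\ll\kappa\ll\eps,1/r$. Let $G$ and $T$ be graphs on $[n]$ with $\delta(G)\ge(1-\beta+\eps)n$ and $\nu(T)\ge r^2\eta n$. Then there is $X\subseteq[n]$ with $|X|\le r^2\eta n$ for which a.a.s.\ the following holds. There is a set $A\subseteq\pi(X)$, determined by $\pi|_X$, such that $(G\cup\pi(T))[A\cup U]$ has a $K_r$-factor for every $U\subseteq[n]\setminus A$ with $|U|\le\kappa\eta n$ and $r$ dividing $|U|$.
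\end{lemma}

\begin{proof}
Let $F_j$ be $K_j$ with a maximum matching removed. This is a complete $\lceil j/2\rceil$-partite graph. Given an $r$-set $S=\{s_1,\dots,s_r\}$, an \emph{$S$-frame} is a sequence of $r^2$ distinct vertices outside $S$, consisting of vertices $z_1,\dots,z_r$ and $(r-1)$-tuples $Q_1,\dots,Q_r$, such that in $G$
\begin{itemize}
\item $(z_1,\dots,z_r)$ forms a labelled copy of $F_r$, and
\item each $Q_i$ forms a labelled copy of $F_{r-1}$ inside $N_G(s_i)\cap N_G(z_i)$.
\end{itemize}
The pairs of positions that are non-edges of these $r+1$ copies form a fixed matching $M_0$ on $[r^2]$. Suppose that these pairs are edges of $\pi(T)$. Then the cliques $Q_i\cup\{z_i\}$ tile the frame, while the cliques $Q_i\cup\{s_i\}$ and $\{z_1,\dots,z_r\}$ tile the frame together with $S$.

We count $S$-frames. Let $h:=\lfloor r/2\rfloor$. Since $4(h+1)\le3r$ for $r\ge3$, we have $(h+1)\beta\le1$, so any set of at most $h+1$ vertices has at least $\eps n$ common neighbours in $G$. Choosing vertices one at a time, we find $(\eps n)^{\lceil r/2\rceil}$ ordered cliques of order $\lceil r/2\rceil$ in $G$, and $(\eps n)^h$ ordered cliques of order $h$ in the common neighbourhood of any two vertices. By supersaturation for partite hypergraphs~\cite{ES}, applied to these families of cliques, there are $\Omega(n^r)$ copies of $F_r$ in $G$ and $\Omega(n^{r-1})$ copies of $F_{r-1}$ in each such common neighbourhood. The implied constants depend only on $\eps$ and $r$. Hence every $S$ has at least $\kappa n^{r^2}$ frames.

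Using a maximum matching of $T$, fix $\lfloor\eta n\rfloor$ disjoint $r^2$-tuples, in each of which the pairs given by $M_0$ are edges of $T$. Let $X$ be their union. For a given $S$, the number of these tuples that $\pi$ maps to $S$-frames has expectation at least $\kappa\lfloor\eta n\rfloor$, and a transposition changes it by at most $2$. By the bounded differences inequality for permutations~\cite{McD} and a union bound, a.a.s.\ this number is at least $\kappa\eta n/2$ for all $S$.

Let $A$ be the union of those image tuples that are $S$-frames for at least one $S$. Given $U$, split it into at most $\kappa\eta n/r$ sets of size $r$, and greedily assign to each set its own frame in $A$. Tile each assigned frame together with its set, and tile every other frame by itself.
\end{proof}

\section{Proofs of the main theorems}\label{s6}

We first combine Lemmas~\ref{lem:supply} and~\ref{lem:frac} to cover almost all vertices outside the absorbing set.

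\begin{lemma}[Covering Lemma]\label{lem:cov}
Let $r\ge3$ and $\frac1r<\beta\le\frac4{3r}$, and put $\mu_0:=1-\frac1{r\beta}$. Let $\xi>0$ and $\Delta$ be arbitrary, and suppose that $\eta\ll\eps\ll\mu_0,1/r$ and $1/g\ll\eta,1/\Delta$. Let $G$ and $T$ be graphs on $[n]$ such that $\delta(G)\ge(1-\beta+\eps)n$, while $T$ has maximum degree at most $\Delta$, girth greater than $g$, and $\E\nu(T_\beta)\ge(\mu_0-2\eta)n$. Fix $X\subseteq[n]$ with $|X|\le r^2\eta n$, and let $A\subseteq\pi(X)$ be determined by $\pi|_X$. Then a.a.s.\ $(G\cup\pi(T))-A$ has a $K_r$-tiling that misses at most $\xi n$ of its vertices.
\end{lemma}

\begin{proof}
We may assume that $\xi<1$. Put $\rho:=\eps/4$ and $\zeta:=\xi/(2r)$, and choose $\vartheta\ll\vartheta'\ll\zeta,\rho$. Let $V_1,\dots,V_m$ be the partition of $G$ given by (R1). Define a conflict graph $H$ on $[m]$ by letting $i$ and $j$ conflict unless $i\ne j$ and $(V_i,V_j)$ is $\vartheta$-regular of density at least $\rho$. Then $|N_H(i)|\le(\beta-\eps/2)m$ for all $i$. We reveal $\pi$ in three stages and then build the tiling.

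\medskip
\textbf{Step 1: the fractional tiling.}
Reveal $\pi|_X$, and hence $A$. A.a.s.\ $|\pi(X)\cap V_i|=|X|/m+o(n)$ for all $i$, and we assume this. Put
\[
n^*:=n-|A|,\qquad w_i:=\frac{|V_i\setminus A|}{n^*},\qquad \beta':=\beta-\frac\eps4,\qquad\lambda:=\frac{2\mu_0}\beta-\frac\eps4 .
\]
Then $0<w_i\le(1+2r^2\eta)/m$, so $w(N_H(i))\le\beta'$. Since $\mu_0\le1/4$, we have $\lambda\beta'\le1/2$. The function $\phi(z):=z-\mu_0z^2/\beta$ satisfies $\phi(\beta)=1/r$ and $\phi'\ge1/2$ on $[0,\beta]$, and so
\[
\beta'-\frac{\lambda\beta'^2}2=\phi(\beta')+\frac{\eps\beta'^2}8\le\frac1r-\frac\eps8+\frac\eps8=\frac1r .
\]
Lemma~\ref{lem:frac}, with $\beta'$ in place of $\beta$, yields a packing $f$ of size $1$.

Let $K$ be the number of patterns. Put $t_C:=\lfloor f(C)n^*\rfloor$ if $f(C)\ge\zeta/K$, and $t_C:=0$ otherwise. Every non-zero $t_C$ is linear in $n$ and belongs to a full pattern, and
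\begin{equation}\label{eq:total}
r\sum_Ct_C\ge n^*-r\zeta n-O(1).
\end{equation}
For a block $b$ let $t_b:=\sum_{C\ni b}t_C$. If $b=(i,j)$ is a pair, then~\eqref{eq:packing} and $\eta\ll\eps$ give
\begin{equation}\label{eq:demand}
t_b\le\frac\lambda2w_iw_jn^*\le\Big(\frac{\mu_0}\beta-\frac\eps8\Big)(1+2r^2\eta)^2\frac n{m^2}\le\frac{(\mu_0-2r^2\eta)n}{\beta m^2}.
\end{equation}

\textbf{Step 2: the matching.}
For each $x\notin X$, reveal the index $\tau(x)$ with $\pi(x)\in V_{\tau(x)}$. Then $\tau$ is uniformly distributed among the assignments with $|V_i\setminus\pi(X)|=(n-|X|)/m+o(n)$ vertices of each type $i$. Such an assignment can be generated from independent uniform types by correcting the types of randomly chosen vertices, and a.a.s.\ only $o(n)$ corrections are needed. Also,
\[
\E\nu((T-X)_\beta)\ge(\mu_0-2\eta-r^2\eta)n .
\]
Apply Lemma~\ref{lem:supply} to $T-X$ and discard the matching edges at corrected vertices. Since $r^2+4<2r^2$, a.a.s.\ the number of edges left for each pair $b$ exceeds the bound in~\eqref{eq:demand}. We may therefore fix a matching $M$ in $T-X$ that consists of exactly $t_{(i,j)}$ edges directed from type $i$ to type $j$, for every pair $(i,j)$.

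\medskip
\textbf{Step 3: regularity between blocks.}
Reveal the rest of $\pi$. It consists of independent uniform bijections from $\tau^{-1}(i)$ to $V_i\setminus\pi(X)$. For a pair $b$, let $\mathcal P_b$ be the set of images of the $t_b$ corresponding edges of $M$. For a singleton $b=(i)$, let $\mathcal P_b:=V_i$.

Let $b$ and $b'$ be different blocks of a pattern $C$ with $t_C>0$. Call a member of $\mathcal P_b$ and a member of $\mathcal P_{b'}$ \emph{compatible} if they are completely joined in $G$. Let $q\ge\rho^4$ be the product of the densities $d(V_i,V_j)$ over all entries $i$ of $b$ and $j$ of $b'$. All these pairs of clusters are $\vartheta$-regular.

The images of any bounded set of vertices of $M$ are within $o(1)$, in total variation, of being independent and uniform in the relevant sets $V_i\setminus\pi(X)$, and each of these sets has size at least $|V_i|/2$. By (R2), the expected edge density and $4$-cycle density of the compatibility graph between $\mathcal P_b$ and $\mathcal P_{b'}$ are within $64\vartheta+o(1)$ of $q$ and $q^4$, respectively. As $\mathcal P_b$ and $\mathcal P_{b'}$ have linear size, the same near-independence shows that both densities have variance $o(1)$. By Chebyshev's inequality and (R3), a.a.s.\ all these compatibility graphs are $\vartheta'$-regular and have density at least $\rho^4/2$.

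\medskip
\textbf{Step 4: the tiling.}
Let $U_i:=V_i\setminus(A\cup\pi(V(M)))$. The constraint for type $i$ in~\eqref{eq:packing} gives $|U_i|\ge t_{(i)}$. The constraints for pairs show that $\pi(M)$ covers at most $\lambda\beta'w_in^*\le w_in^*/2$ vertices of $V_i$, so also $|U_i|\ge|V_i|/3$.

For each pattern $C$ in turn, we choose $\lfloor(1-\zeta)t_C\rfloor$ cliques greedily. Each clique consists of one unused member of $\mathcal P_b$ for every $b\in C$, these members being pairwise compatible. For $b=(i)$ we use only vertices of $U_i$. At most $(1-\zeta)t_b$ members of $\mathcal P_b$ are ever used, so at least $\zeta|\mathcal P_b|/3$ members are available at all times. Since $\vartheta'\ll\zeta,\rho$, applying (R2) to the compatibility graphs shows that the next choice is always possible.

The sets obtained are disjoint copies of $K_r$ in $(G\cup\pi(T))-A$. By~\eqref{eq:total}, they miss at most $(r+1)\zeta n+O(1)\le\xi n$ vertices of this graph.
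\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with a reduction common to both parts. By (P1), we may replace $R$ by $\pi(R)$, with $\pi$ independent of $R$. Since $\E|\nu(R_\beta)/n-\mu|\to0$, a.a.s.\ $\E[\nu(R_\beta)\mid R]=(\mu+o(1))n$. Given $\eta>0$, take $\Delta$ from (P2) and let $1/g\ll\eta,1/\Delta$. Then a.a.s.\ $R$ has a spanning subgraph $T$ of maximum degree at most $\Delta$ and girth greater than $g$ with
\begin{equation}\label{eq:T}
e(R)-e(T)\le\eta n\qquad\text{and}\qquad|\E\nu(T_\beta)-\mu n|\le2\eta n .
\end{equation}
We fix such $R$ and $T$, so that only $\pi$ is random.

$(i)$ The hypothesis says that $\mu\ge\mu_0:=1-\frac1{r\beta}>0$. Decreasing $\eps$ if necessary, we choose $\eta\ll\kappa\ll\eps\ll\mu_0,1/r$. By~\eqref{eq:T}, we have $\nu(T)\ge\E\nu(T_\beta)\ge(\mu_0-2\eta)n\ge r^2\eta n$. Let $X$ and $A$ be given by Lemma~\ref{lem:abs}. Taking $U=\emptyset$ there shows that $r$ divides $|A|$. By Lemma~\ref{lem:cov} with $\xi:=\kappa\eta$, a.a.s.\ there is a $K_r$-tiling of $(G\cup\pi(T))-A$ whose set $U$ of missed vertices has size at most $\kappa\eta n$. As $r$ divides $n$ and $|A|$, it divides $|U|$. Hence $A\cup U$ spans a $K_r$-factor, which completes the tiling.

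$(ii)$ Choose $\eta$ with $(r+4)\eta<\beta(1-\mu)-1/r$. Fix a set $B$ of $\lfloor\beta n\rfloor$ vertices, and let $G$ consist of all pairs not contained in $B$. Then $\delta(G)\ge(1-\beta)n$. A $K_r$-factor of $G\cup\pi(R)$ would partition $B$ into at most $n/r$ cliques of $\pi(R)$. At most $\eta n$ of these contain an edge outside $\pi(T)$, and the others have at most two vertices. We would thus have
\begin{equation}\label{eq:lower}
|B|\le n/r+\nu(\pi(T)[B])+r\eta n .
\end{equation}

Let $B'$ contain each vertex independently with probability $\beta$. We can couple $B'$ with $\pi^{-1}(B)$ so that a.a.s.\ they differ in $o(n)$ vertices. Take $L$ and $M(\cdot)$ from Lemma~\ref{lem:local}. Since $T$ has large girth, the $L$-ball of an edge $e$ in $T[B']$, given $e\subseteq B'$, is distributed as its $L$-ball in $T_\beta$, given $e\in T_\beta$. These two conditioning events have probabilities $\beta^2$ and $\beta$, so $\E|M(T[B'])|=\beta\,\E|M(T_\beta)|$. Consequently,
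\[
\E\nu(T[B'])\le\beta\,\E\nu(T_\beta)+\eta n\le(\beta\mu+3\eta)n .
\]
By Azuma's inequality, a.a.s.\ $\nu(\pi(T)[B])\le(\beta\mu+4\eta)n$. By the choice of $\eta$, inequality~\eqref{eq:lower} then fails for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $y:=y_{d,r}$ and $\beta:=1-\alpha_{d,r}=y/(1-y)^{d-1}$. By~\eqref{eq:alpha}, we have $y+(d-2)y^2/2=1/r$. For $d\ge2$ this gives $y\le1/r\le1/(2d)$, while for $d=1$ we have $y\le1-1/\sqrt3<1/2$. In either case $y\le1/(2d)$. Hence $(1-y)^{d-1}\ge1-(d-1)y>1/2$, and so $\beta<1/d$.

By Lemma~\ref{lem:regdensity}, $G_{n,d}$ has a matching density $\mu$ at $\beta$ with $\beta(1-\mu)=1/r$ and $0<\mu\le1/4$. Thus $\frac1r<\beta\le\frac4{3r}$, and $(i)$ follows from Theorem~\ref{thm:main}$(i)$. Both $y/(1-y)^{d-1}$ and $y+(d-2)y^2/2$ are continuous and strictly increasing on $(0,1)$. So $(ii)$ follows from Lemma~\ref{lem:regdensity} and Theorem~\ref{thm:main}$(ii)$, applied with a slightly larger $y$.
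\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binomial}]
Let $\beta:=1-\alpha$, so that $1<r\beta<4/3$. The function $e^z/(1+z/2)$ is strictly increasing on $[0,\infty)$, equals $1$ at $0$, and exceeds $4/3$ at $0.55$. Hence $\gamma$ is well defined, $\gamma<0.55$, and $c^*\beta=\gamma e^\gamma<1$.

For $0<a\le1$ put $\psi(a):=e^{-z}(1+z/2)$, where $ze^z=a$. Then $\psi$ is continuous and strictly decreasing, and $\beta\psi(c^*\beta)=1/r$. By Lemma~\ref{lem:KS}, $G(n,c/n)$ has matching density $1-\psi(cb)$ at $b$ whenever $0<cb\le1$. By monotonicity we may assume that $c>0$ and $c\beta<1$.

If $c<c^*$, then $\beta\psi(c\beta)>1/r$, and Theorem~\ref{thm:main}$(ii)$ applies. If $c>c^*$, then $\beta\psi(c\beta)<1/r$. So there is $b$ with $\beta<b\le\frac4{3r}$, $cb<1$ and $b\psi(cb)\le1/r$. Now apply Theorem~\ref{thm:main}$(i)$ with $b$ in place of $\beta$ and $\eps:=b-\beta$.
\end{proof}

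\section{Concluding Remarks}

Theorem~\ref{thm:regular} determines the asymptotic degree threshold for clique-factors under a random perfect matching for every clique size. For the other perturbations our answer is incomplete: we do not treat $G_{n,d}$ with $r<2d$, or $G(n,c/n)$ with $1-\frac2r<\alpha\le1-\frac4{3r}$. We expect a large independent set to remain the worst obstruction there.

\begin{conjecture}
Theorem~\ref{thm:main}$(i)$ holds without the assumption $\beta\le\frac4{3r}$.
\end{conjecture}

The smallest open case asks whether minimum degree $(1/2+\eps)n$ and a random $2$-factor a.a.s.\ give a triangle-factor. We used the assumption on $\beta$ to keep the absorbers simple, but its essential role is in the last inequality of~\eqref{eq:double}. When $\lambda\beta>1/2$, the function $z(1-\lambda z)$ is no longer maximised at $z=\beta$, and counting patterns with a single conflict does not give the extremal bound.

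It would also be interesting to find the sharp thresholds for $\alpha<1-2/r$, where larger random cliques are needed, and to prove an analogue of Theorem~\ref{thm:regular} for powers of Hamilton cycles.

\end{document}
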